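# Covert communication without a shared secret: a phase transition on Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square root law allows order $\sqrt n$ bits to be sent undetectably in $n$ uses of a Gaussian channel. When the warden hears better than the receiver, known schemes need a pre-shared key or an auxiliary resource. We allow the two parties to interact, require every transmission in both directions to be hidden, and prove that there is a critical value of the warden's signal-to-noise advantage. Below it, parties who share no secret can send order $\sqrt n$ bits covertly and secretly. Above it, they cannot send one bit, whatever the time and the number of rounds. The critical advantage lies between 3.2 dB and 16.7 dB. Beyond 16.7 dB we prove a strong converse: up to an additive constant, every interactive covert protocol needs a key longer than its message.

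## 1. Introduction

Bash, Goeckel and Towsley [1] proved the square root law assuming that Alice and Bob already share a long secret. They asked how short the secret can be, and ultimately whether a "shadow" network can be established in the presence of a warden. We address the basic case of both questions: can two parties who share nothing begin to communicate, unnoticed by a warden who hears each of them better than they hear each other?

### 1.1 Model

There are $n$ time slots. A fixed public schedule, chosen as part of the protocol, assigns each slot to Alice or to Bob. In slot $t$ its owner sends a real number $W_t$. The other party and the warden Willie receive, respectively,
$$\sqrt\gamma\,W_t+N_t\qquad\text{and}\qquad Z_t=W_t+N_t'.$$
All noise variables are independent standard Gaussians. In the notation of [1], $\gamma=\sigma_w^2/\sigma_b^2$. Thus **$\gamma<1$ means that Willie has the better channel in both directions.**

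Alice holds a uniform $k$-bit message $M$. The parties share an independent uniform $\kappa$-bit key, and the protocol is *keyless* if $\kappa=0$. Each party also has unlimited private randomness.

A signal may depend on everything its sender has seen. As a regularity convention, signals are bounded by a constant that may depend arbitrarily on the protocol. At the end Bob outputs $\hat M$, and the *error* is $\Pr(\hat M\ne M)$. Willie is passive and knows the protocol.

Let $P_0$ denote the standard Gaussian law in any dimension. It is the law of $Z$ when both parties are silent. Covertness is measured by the relative entropy $D(P_Z\|P_0)$, or by the total variation distance $\tau$ between $P_Z$ and $P_0$. Willie's false-alarm and miss probabilities sum to at least $1-\tau$, and $\tau\le\sqrt{D(P_Z\|P_0)/2}$.

### 1.2 Previous results

For one-way communication the picture is well understood. Wang, Wornell and Zheng [2] found the constant in the square root law. Che, Bakshi and Jaggi [3] removed the key on binary symmetric channels when Willie's channel is noisier.

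Bloch [4] extended this to general channels and reduced the key to order $\sqrt n$ in all cases. On Gaussian channels his scheme needs no key if $\gamma>1$, and about $1/\gamma-1$ key bits per message bit if $\gamma<1$. One-way converses appear in [4, 5]. The one-way threshold for keyless communication is $\gamma=1$.

For two-way channels, Erdoğan, Kann, Nosratinia and Bloch [6] found the keyless covert capacity region of a class of discrete channels in which each user has an advantage over the warden. They remark that cooperation could help a user who lacks one, but do not derive such a result.

Other ways of overcoming a stronger adversary use an extra resource. Maurer's key agreement [7] uses an overt public channel. The covert key expansion of Tahmasbi and Bloch [8] uses a public channel whose use is assumed not to be suspicious. The keyless schemes of [9] use channel state information.

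To our knowledge, for the model above no keyless protocol was known at any $\gamma<1$, and no lower bound on the key of interactive protocols was known at any $\gamma>0$.

### 1.3 New results

Put $\gamma_0=1/(24+16\sqrt2)>1/47$.

**Theorem 1 (phase transition).** There is a constant $\gamma_*$, with $\gamma_0\le\gamma_*<0.47$, such that the following hold.

**(a)** If $\gamma>\gamma_*$, there is $c(\gamma)>0$ such that for all $\varepsilon,\delta>0$ and all sufficiently large $n$, some keyless protocol of length $n$ has error at most $\varepsilon$ and
$$k\ge c(\gamma)\sqrt{\delta n},\qquad D(P_Z\|P_0)+I(M;Z)\le\delta .$$

**(b)** If $\gamma<\gamma_*$, there is $\eta>0$ such that every keyless protocol with $k\geq1$, of any length, has error greater than $\eta$ or $D(P_Z\|P_0)>\eta$.

The order $\sqrt{\delta n}$ is optimal even with an unlimited key (Section 7). So the full square root law holds with no secret against a warden with twice the legitimate signal-to-noise ratio.

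**Theorem 2 (a strong warden forces a long key).** Let $0<\gamma\le\gamma_0$. Suppose a protocol has error at most $\varepsilon$ and total variation at most $\tau$, with $\varepsilon+\tau<1$. Put $\eta=(1-\varepsilon-\tau)/8$. Then
$$\kappa+5\log_2\frac1\eta\ \ge\ \Big(\frac1{16\gamma}-1-\frac1{\sqrt2}\Big)\Big(k-4\log_2\frac1\eta\Big).$$

The bound depends neither on $n$ nor on the number of rounds, and it does not assume that the message is kept secret. The first factor on the right exceeds $1.2$. Together with [4], it shows that the optimal key cost per message bit is $\Theta(1/\gamma)$ for $\gamma\le\gamma_0$, even with interaction. The condition $\varepsilon+\tau<1$ is necessary, since Alice can transmit openly with probability $\tau$.

This separates covertness from secrecy. Interaction yields secrecy against an eavesdropper with any amount of independent noise [7]. It yields covertness only against a bounded advantage.

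Section 3 sends one covert bit at $\gamma=0.685^2$. Sections 4 and 5 amplify any such protocol to the square root law. Section 6 proves Theorem 2, and Section 7 deduces Theorem 1.

## 2. Conventions

Logarithms are natural unless marked, and $h$ is binary entropy. The density of $\mathcal N(w,I)$ with respect to $P_0$ is
$$\Lambda_w(z)=\exp\big(\langle w,z\rangle-|w|^2/2\big).$$
We write $E_0$ for expectation under $P_0$, and
$$\Delta(Z\mid T)=E\,D(P_{Z|T}\|P_0)=D(P_Z\|P_0)+I(T;Z).$$
The chain rule and convexity of relative entropy give three facts.

- **(F1)** $\Delta(Z\mid T)\le\Delta(Z\mid T,T')$. For discrete $T'$, the difference is at most $H(T'\mid T)$.
- **(F2)** If $Z=W+N$ with $N\sim P_0$ independent of $(W,T)$, then $\Delta(Z\mid T)\le E|W|^2/2$.
- **(F3)** $\Delta(Z,Z'\mid T)=\Delta(Z'\mid T)+\Delta(Z\mid Z',T)$.

Call $\gamma$ **feasible** if for every $\eta>0$ some keyless one-bit protocol has error at most $\eta$ and $D(P_Z\|P_0)\le\eta$.

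An **$\eta$-link** is a keyless one-bit protocol in which, for *each* value $s$ of the bit, the error probability and $D(P_{Z|s}\|P_0)$ are at most $\eta$. A link hides the value of the bit as well as the transmission.

## 3. One bit past a stronger warden

Bob sends a few pulses at private random positions. Alice cannot identify them, but she can list candidates. To send $1$ she weakly echoes every candidate, and to send $0$ she stays silent. Bob listens only at his own positions, whereas Willie must search everywhere.

Letting the receiver speak first is an idea of Maurer [7]. The exponents in (2) are those of the sparse detection boundary of Ingster and of Donoho and Jin [10, 11].

**Lemma 3.** Let $a,b,\beta>0$, $t\ge\sqrt\gamma\,a$ and $u\ge\sqrt\gamma\,b$. Put $\beta'=\beta+(t-\sqrt\gamma\,a)^2$. Suppose that
$$\beta'+(u-\sqrt\gamma\,b)^2<1<\beta+u^2. \tag{1}$$
Suppose also that each of the three pairs $(x,r)=(\beta,a^2)$, $(t^2,b^2)$, $(\beta',a^2+b^2)$ satisfies
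$$(1+\sigma)(x-\sigma r)>1\quad\text{for some }\sigma\in(0,1]. \tag{2}$$
Then $\eta$-links exist at $\gamma$ for every $\eta>0$.

*Proof.* Use $\nu$ cells, each consisting of one slot for Bob and a later slot for Alice. Put $\lambda=\sqrt{2\log\nu}$.

1. Bob selects each cell independently with probability $\nu^{-\beta}$. He sends $a\lambda$ in the selected cells and $0$ elsewhere.
2. If $s=1$, Alice sends $b\lambda$ in every cell where she received more than $t\lambda$. In all other cases she sends $0$.
3. Bob outputs $1$ if and only if he receives more than $u\lambda$ in some selected cell.

*Reliability.* For fixed $y\ge0$, a standard Gaussian exceeds $y\lambda$ with probability at most $\nu^{-y^2}$ and at least $\nu^{-y^2-o(1)}$. If $s=0$, the error is therefore at most $\nu^{1-\beta-u^2}$. If $s=1$, each cell independently makes Bob output $1$ with probability at least $\nu^{-\beta'-(u-\sqrt\gamma b)^2-o(1)}$. By (1), both errors tend to zero as $\nu\to\infty$.

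*Covertness.* Given $s$, Willie's observations in different cells are i.i.d. In one cell their law is
$$\Big(1-\sum_{i=1}^3p_i\Big)P_0+\sum_{i=1}^3p_i\,\mathcal N(w_i,I_2).$$
The three cases are that only Bob, only Alice, or both send a pulse. With $(x_i,r_i)$ the three pairs in the statement, $p_i\le\nu^{-x_i}$ and $|w_i|^2=2r_i\log\nu$.

For large $\nu$ this law is the average of the three laws with densities $1+3p_i(\Lambda_{w_i}-1)$. For $y\ge0$ and $\sigma\in(0,1]$ we have $y\log y-y+1\le C_\sigma|y-1|^{1+\sigma}$. Also
$$E_0\Lambda_w^{1+\sigma}=e^{\sigma(1+\sigma)|w|^2/2}.$$
The relative entropy of the $i$th law from $P_0$ is therefore at most
$$C_\sigma(3p_i)^{1+\sigma}\big(1+E_0\Lambda_{w_i}^{1+\sigma}\big)=O\big(\nu^{-(1+\sigma)(x_i-\sigma r_i)}\big).$$
By (2) this is $o(1/\nu)$ for a suitable $\sigma$. Convexity and summation over cells give $D(P_{Z|s}\|P_0)\to0$. ∎

**Corollary 4.** The value $\gamma=0.685^2=0.469225$ is feasible.

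*Proof.* Take $a=0.8$, $b=u=0.2$, $t=0.735$ and $\beta=0.9605$. Then $\beta'=0.995469$, and (1) reads $0.999438<1<1.0005$. Condition (2) holds by the following table.

| $x$ | $r$ | $\sigma$ | $(1+\sigma)(x-\sigma r)$ |
|---|---|---|---|
| 0.9605 | 0.64 | 1/4 | 1.000625 |
| 0.540225 | 0.04 | 1 | 1.00045 |
| 0.995469 | 0.68 | 1/4 | greater than 1.03 |

By convexity, the existence of $\eta$-links for all $\eta$ implies feasibility. ∎

## 4. A covert bit can be made secret

**Lemma 5.** If $\gamma$ is feasible and $\gamma'>\gamma$, then $\eta$-links exist at $\gamma'$ for every $\eta>0$.

*Proof.* Take a protocol at $\gamma$ that sends a uniform $S\in\{\pm1\}$ with error and relative entropy at most $\eta_0$. Its total variation is $\tau\le\sqrt{\eta_0/2}$.

Run it at $\gamma'$ with all signals multiplied by $\rho=\sqrt{\gamma/\gamma'}<1$. The parties' observations are unchanged. Jointly with $S$, Willie's observation is distributed as
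$$Z_\rho=\rho Z+\sqrt{1-\rho^2}\,G,$$
where $G\sim P_0$ is independent. By data processing, its relative entropy from $P_0$ is still at most $\eta_0$.

Let $g(z)=E[S\mid Z=z]$ and $T_\rho f(z)=Ef(\rho z+\sqrt{1-\rho^2}\,G)$. The Ornstein–Uhlenbeck operator $T_\rho$ has norm $\rho$ on mean-zero functions in $L^2(P_0)$. Since $Eg(Z)=0$ and $|g|\le1$, we have $|E_0g|\le2\tau$. Thus, for $|f|\le1$,
$$E[Sf(Z_\rho)]=E[g(Z)\,T_\rho f(Z)]\le E_0[g\,T_\rho f]+2\tau\le\rho+4\tau .$$
Taking the supremum over $f$ gives
$$E\big|E[S\mid Z_\rho]\big|\le\rho+4\tau. \tag{3}$$

To send $s\in\{\pm1\}$, Alice draws $S_1,\dots,S_r$ uniformly subject to $\prod_i S_i=s$ and sends each by the scaled protocol. Let $\mathbf Z$ be Willie's whole observation.

For uniform $s$ the runs are independent, so $E[s\mid\mathbf Z]$ is the product of the $r$ posterior means. The inequality $\log2-h(\frac{1+y}2)\le|y|$ and (3) give $I(s;\mathbf Z)\le(\rho+4\tau)^r$. Hence the error is at most $r\eta_0$, and
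$$\Delta(\mathbf Z\mid s)\le r\eta_0+(\rho+4\tau)^r.$$
For a fixed value of $s$ these bounds at most double. Choose $r$ to make $(\frac{1+\rho}2)^r$ small, and then choose $\eta_0$ small. ∎

In a one-way protocol with $\gamma<1$, Bob's own observation is distributed as $Z_{\sqrt\gamma}$. By (3), a keyless one-way protocol has error at least $(1-\sqrt\gamma-4\tau)/2$. Interaction is therefore essential in Corollary 4.

## 5. From one bit to the square root law

**Proposition 6.** If $\eta$-links exist at $\gamma$ for every $\eta>0$, then the conclusion of Theorem 1(a) holds at $\gamma$.

We create a short key and then repeatedly double it, hiding many copies of one fixed link at positions determined by the current key. The construction draws on resolvability [4, 12], pulse-position signalling [13], and the idea of sending new keys covertly [14].

Some care is needed after a failure. A party who continued with a wrong key could be conspicuous, and relative entropy is sensitive to rare events. We therefore make both parties stop when their keys differ.

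### 5.1 Blocks

Fix a $0.01$-link. Append one slot in which Alice sends $0.1$ and one in which Bob sends $0.1$. We call these two signals *pilots*, and the extended protocol a *block*. Let $\ell$ be its length.

Let $f_s$ be the density, with respect to $P_0$, of Willie's observation of a block carrying $s$. The pilots add $0.01$ to the relative entropy, so $E_0f_s\log f_s\le0.02$.

Since signals are bounded, $f_s$ has all positive moments. Put $\chi=\max_sE_0f_s^2-1\in(0,\infty)$. The derivative of $\log E_0f_s^{1+2\theta}$ at $\theta=0$ is at most $0.04$. We can therefore fix $\theta\in(0,\frac12]$ such that, for both values of $s$,
$$E_0f_s^{1+2\theta}\le e^{0.08\theta}. \tag{4}$$
The constants $\ell,\chi,\theta$ depend only on $\gamma$.

### 5.2 A doubling stage

A *stage* uses a $d$-bit key to send $2d$ bits. It has $m=8d$ frames, each divided into $q\ge64$ windows of $\ell$ slots.

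Alice encodes her $2d=m/4$ bits in a binary code of length $m$ and minimum distance greater than $m/5$. Such a code exists by the Gilbert–Varshamov bound, since $1-h(1/5)/\log2>1/4$.

A public map $x:\{0,1\}^d\to\{1,\dots,q\}^m$ assigns positions to keys. In frame $i$, a party holding key $K$ runs its side of a block in window $x(K)_i$ and is silent elsewhere. That block carries the $i$th coded bit.

**Lemma 7.** The map $x$ can be chosen with both of the following properties.

1. Distinct keys select the same window in at most $m/4$ frames.
2. If the parties hold the same uniform key, and the data $K'$ are uniform and independent of it, then
$$\Delta(Z\mid K')\le\frac{2\chi m}{q}+\frac2\theta e^{-0.04\theta m}.$$

*Proof.* Choose the values of $x$ independently and uniformly. Property 1 fails with probability at most
$$2^{2d}\,2^m q^{-m/4}=(32/q)^{m/4}\le1/4.$$

For property 2, fix the codeword $(s_1,\dots,s_m)$. For a position vector $y$, Willie's density is $L_y(z)=\prod_if_{s_i}(z_{i,y_i})$, where $z_{i,j}$ is his observation in window $j$ of frame $i$. Let $\bar L$ be the average of $L_y$ over all $y$.

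Let $Y$ be a uniform position vector, and let $Z$ have density $L_Y$ given $Y$. Apply Jensen's inequality to the positions of the unused keys. The relative entropy, averaged over the choice of $x$, is then at most
$$E\log\big(\bar L(Z)+2^{-d}L_Y(Z)\big)\le E\log\bar L(Z)+\frac{2^{-d\theta}}{\theta}\,E\Big(\frac{L_Y(Z)}{\bar L(Z)}\Big)^{\theta}.$$
Here we used $\log(1+v)\le v^\theta/\theta$.

The first term is at most $\log E_0\bar L^2\le m\chi/q$. For the second, note that $E\bar L(Z)^{-2\theta}=E_0\bar L^{1-2\theta}\le1$, and that $EL_Y(Z)^{2\theta}\le e^{0.08\theta m}$ by (4). By Cauchy–Schwarz the second term is at most
$$\theta^{-1}2^{-\theta m/8}e^{0.04\theta m}\le\theta^{-1}e^{-0.04\theta m}.$$
Now average over $K'$. By Markov's inequality, property 2 fails with probability at most $1/2$. Some $x$ therefore has both properties. ∎

### 5.3 The protocol

Let $d_j=2^jd_0$ and $m_j=8d_j$. Alice draws independent uniform strings $K_0,\dots,K_{J-1}$, where $K_j$ has $d_j$ bits. She sets $K_J=M$, so that $k=d_J$.

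In an opening stage, numbered $-1$, she sends $K_0$ through $d_0$ independent $\eta_0$-links, where $\eta_0=e^{-d_0}$. In stage $j=0,\dots,J-1$ she sends $K_{j+1}$ with key $K_j$, while Bob uses his estimate $\hat K_j$. All stages use the same $q$.

After each stage $j\ge0$, each active party averages the $m_j$ pilot observations in its own windows. If the average is below $\sqrt\gamma/20$, that party stays silent forever. Once Bob has stopped, his later estimates are the zero string.

Let the state $S_j$ consist of $K_j$, $\hat K_j$, and the record of who is active before stage $j$. There are three types of state:

- *synchronized*, if both parties are active and $\hat K_j=K_j$;
- *silent*, if neither is active;
- *broken*, otherwise.

By convention $S_{-1}$ is synchronized. Put $c_0=\min(\gamma/3200,\,1/100)$, and set
$$p_{-2}=0,\qquad p_{-1}=d_0\eta_0,\qquad p_j=3e^{-c_0m_j}\quad(j\ge0).$$

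*A synchronized state $S_j$ leads to a synchronized state except with probability $p_j$.* For $j=-1$ this is a union bound. For $j\ge0$, Hoeffding's inequality shows that more than $m_j/10$ blocks are wrong with probability at most $e^{-m_j/100}$. Each pilot average has mean $\sqrt\gamma/10$ and variance $1/m_j$, so it falls below the threshold with probability at most $e^{-\gamma m_j/800}$.

*A broken state $S_j$ leads to a silent state except with probability $p_j$.* Either the other party has stopped or the keys differ. By Lemma 7(1), an active party's pilot average then has mean at most $\sqrt\gamma/40$. It reaches the threshold with probability at most $e^{-\gamma m_j/3200}$.

Silent states stay silent. Consequently
$$\Pr(\hat M\ne M)\le\sum_{j\ge-1}p_j,\qquad \Pr(S_{j+1}\text{ is broken})\le p_j. \tag{5}$$

### 5.4 Covertness and length

In this subsection $Z_j$ denotes Willie's observation of stage $j$. Given $S_{j+1}$, it is independent of the pair formed by $M$ and all later observations. By (F3) and (F1),
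$$\Delta(Z\mid M)\le\sum_{j=-1}^{J-1}\Delta(Z_j\mid S_{j+1}). \tag{6}$$
By (F1), the opening term is at most $d_0(\eta_0+h(\eta_0))$.

Let $j\ge0$, and take $d_0$ large enough that every $p_j\le1/4$. In stage $j$ we always have $|W|^2/2\le Cm_j$, where $C$ depends only on the block. Condition additionally on the type of $S_{j-1}$, which by (F1) can only increase the $j$th term. The silent type contributes zero. The broken type contributes at most $Cm_jp_{j-2}$, by (5) and (F2).

Now condition on $S_{j-1}$ being synchronized. The strings $K_j,K_{j+1}$ are still independent and uniform. Let $\mathcal S$ be the event that $S_j$ and $S_{j+1}$ are both synchronized. It fails with probability at most $p=p_{j-1}+p_j$.

On the same probability space, let $Z_j^{\rm id}$ be what Willie would observe if both parties ran stage $j$ with the correct key $K_j$. On $\mathcal S$ we have $Z_j=Z_j^{\rm id}$, and $S_{j+1}$ carries the same information as $K_{j+1}$. Condition also on $1_{\mathcal S}$, and use (F2) on the complement of $\mathcal S$. This gives
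$$\begin{aligned}\Delta(Z_j\mid S_{j+1})&\le\Delta(Z_j^{\rm id}\mid K_{j+1},1_{\mathcal S})+Cm_jp\\&\le\Delta(Z_j^{\rm id}\mid K_{j+1})+h(p)+Cm_jp .\end{aligned}$$

Combining the three types and applying Lemma 7(2), the $j$th term of (6) is at most
$$\frac{2\chi m_j}q+\frac2\theta e^{-0.04\theta m_j}+h(p_{j-1}+p_j)+Cm_j(p_{j-2}+p_{j-1}+p_j).$$

Since $m_j=2^{j+3}d_0$, the last three summands, summed over all $j\ge0$, tend to zero as $d_0\to\infty$. So do the opening term and the error bound in (5). Also $\sum_{j<J}m_j\le8k$. We may therefore fix $d_0$, independently of $J$ and $q$, so that the error is at most $\varepsilon$ and
$$\Delta(Z\mid M)\le\frac\delta2+\frac{16\chi k}{q}.$$

Take $q=\lceil32\chi k/\delta\rceil$. For large $J$ we have $q\ge64$ and $\Delta(Z\mid M)\le\delta$. The total length is at most the fixed length of the opening plus $8\ell kq$, which is at most $300\ell\chi k^2/\delta$ for large $J$.

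Choose the largest $J$ for which this last quantity is at most $n$, and pad with silence. Then
$$k\ge\frac12\sqrt{\frac{\delta n}{300\,\ell\chi}}.$$
This proves Proposition 6. ∎

## 6. Proof of Theorem 2

We regard the joint law of the two parties' views as a weighted bipartite graph and count its four-cycles, as in the theory of quasirandomness [15]. Agreement on a long message forces this count to be large. A large count forces two copies of the signals, sampled from a random four-cycle, to be strongly aligned. Covertness limits that alignment.

Restricting to a good event to obtain a strong converse is in the spirit of [16].

### 6.1 Two Gaussian lemmas

The first lemma will turn total variation covertness into an exponential moment bound.

**Lemma 8.** Let $X$ be a bounded random vector, let $X'$ be an independent copy, let $N\sim P_0$, and let $\eta\in(0,1)$. There is a set $C$ with $P_0(C)\ge1-\eta$ such that $G=\{x:\Pr(x+N\in C)\ge\eta\}$ satisfies
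$$E\big[1_G(X)1_G(X')\,e^{\langle X,X'\rangle/4}\big]\le\eta^{-2}.$$

*Proof.* Let $f(z)=E\Lambda_{X/2}(z)$ and $C=\{f\le1/\eta\}$. Since $E_0f=1$, we have $P_0(C)\ge1-\eta$ and $E_0[f^21_C]\le1/\eta$.

The function $f$ is convex, so $C$ is convex. By Prékopa's theorem [17], marginals of log-concave functions are log-concave. Hence $x\mapsto\Pr(x+N\in C)$ is log-concave, and $G$ is convex.

The identity $\Lambda_{x/2}\Lambda_{x'/2}=e^{\langle x,x'\rangle/4}\Lambda_{(x+x')/2}$ gives
$$E_0[f^21_C]=E\Big[e^{\langle X,X'\rangle/4}\,\Pr\Big(\tfrac{X+X'}2+N\in C\ \Big|\ X,X'\Big)\Big].$$
When $X,X'\in G$, their midpoint is in $G$, so the conditional probability is at least $\eta$. ∎

**Lemma 9.** Let $u,m$ be jointly distributed random vectors, with $m$ bounded and $E|u|^2<\infty$. For every $\lambda>0$,
$$D(P_u\|P_0)\le(1+\lambda)\,E\,D\big(P_{u|m}\,\|\,\mathcal N(m,I)\big)+\frac{1+1/\lambda}2\,E\big|E[m\mid u]\big|^2 .$$

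*Proof.* With an independent $N\sim P_0$, put
$$u_\rho=\rho u+\sqrt{1-\rho^2}\,N,\qquad \xi_\rho=\frac{u-\rho u_\rho}{1-\rho^2}.$$
The integrated de Bruijn identity [18, 19] states that
$$D(P_u\|P_0)=\int_0^1E\Big|\nabla\log\frac{dP_{u_\rho}}{dP_0}(u_\rho)\Big|^2\,\frac{d\rho}\rho .$$
Differentiating the Gaussian convolution shows that the gradient equals $\rho E[\xi_\rho\mid u_\rho]$. Hence
$$D(P_u\|P_0)=\int_0^1E\big|E[\xi_\rho\mid u_\rho]\big|^2\rho\,d\rho .$$
The same formula, applied to $u-m$ conditionally on $m$, gives
$$E\,D\big(P_{u|m}\|\mathcal N(m,I)\big)=\int_0^1E\big|E[\xi_\rho-m\mid u_\rho,m]\big|^2\rho\,d\rho .$$
Since $m$ and $u_\rho$ are independent given $u$,
$$E[\xi_\rho\mid u_\rho]=E\Big[\,E[\xi_\rho-m\mid u_\rho,m]+E[m\mid u]\ \Big|\ u_\rho\Big].$$
Apply Jensen's inequality and $|y+y'|^2\le(1+\lambda)|y|^2+(1+1/\lambda)|y'|^2$, and integrate against $\rho\,d\rho$. ∎

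### 6.2 The joint law of the views

Let $X$ and $V$ be the vectors sent by Alice and Bob, and let $U$ and $Y$ be the vectors they respectively receive. Their *views* are
$$A=(\omega_A,U),\qquad B=(\omega_B,Y).$$
The *seeds* $\omega_A,\omega_B$ are their private randomness, with $M$ included in $\omega_A$. For a fixed key, $X$ is a function of $A$, while $V$ and $\hat M$ are functions of $B$.

Let $\pi_A,\pi_B$ be the laws of the views when each party hears pure noise. Multiplying conditional densities slot by slot shows that, for a fixed key, the true law of $(A,B)$ has density
$$L(A,B)=\Lambda_{\sqrt\gamma X}(Y)\,\Lambda_{\sqrt\gamma V}(U)$$
with respect to $\pi_A\otimes\pi_B$. Let $L_A,L_B$ be its marginal densities.

### 6.3 A good event

Apply Lemma 8 to the true laws of $X$ and of $V$, averaged over the key. This gives sets $C_A,G_A$ and $C_B,G_B$. By covertness,
$$\Pr(Z\notin C_A\times C_B)\le\tau+2\eta.$$
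Given signals with $X\notin G_A$ or $V\notin G_B$, the probability that $Z\in C_A\times C_B$ is less than $\eta$. Therefore
$$\Pr(X\notin G_A\text{ or }V\notin G_B)\le\tau+3\eta .$$

For a key value $K$, define
$$\Psi_A(K)=E\big[1_{G_A}(X)1_{G_A}(X')\,e^{\langle X,X'\rangle/4}\big],$$
where $X,X'$ come from two independent runs with that key. Define $\Psi_B$ in the same way. Two independent keys coincide with probability $2^{-\kappa}$. Lemma 8 thus gives $E\Psi_A(K)\le2^\kappa\eta^{-2}$, and likewise for $\Psi_B$.

Let $\mathcal E$ be the event that all of the following hold:

- $\hat M=M$;
- $X\in G_A$ and $V\in G_B$;
- $\Psi_A(K),\Psi_B(K)\le2^\kappa\eta^{-3}$;
- $L_A(A)\ge\eta$ and $L_B(B)\ge\eta$.

These conditions fail with probabilities at most $\varepsilon$, $\tau+3\eta$, $2\eta$ and $2\eta$. So $\Pr(\mathcal E)\ge\eta$. **From now on, fix a key value for which $\Pr(\mathcal E\mid K)\ge\eta$**, and put $\tilde L=L1_{\mathcal E}$.

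### 6.4 The four-cycle count is large

Let $\pi=\pi_A^{\otimes2}\otimes\pi_B^{\otimes2}$ and
$$F=\int\tilde L(A,B)\,\tilde L(A,B')\,\tilde L(A',B)\,\tilde L(A',B')\,d\pi .$$
For each message $i$, put $p_i=\Pr(\mathcal E,\,M=i)$ and $q_i=\pi_B(\hat M=i)$. Note that $\pi_A(M=i)=2^{-k}$.

Restrict the integral to the part where both copies of Alice hold $i$ and both copies of Bob output $i$. Two applications of Cauchy–Schwarz show that this part is at least $p_i^4/(2^{-2k}q_i^2)$. Indices with $q_i=0$ have $p_i=0$ and are omitted. By Hölder's inequality,
$$\eta\le\sum_ip_i\le\Big(\sum_i\frac{p_i^4}{q_i^2}\Big)^{1/4}\Big(\sum_iq_i\Big)^{1/2}\,2^{k/4}.$$
Hence
$$F\ge2^k\eta^4. \tag{7}$$

Let $Q$ be the probability law of $(A,A',B,B')$ whose density with respect to $\pi$ is the integrand of $F$ divided by $F$. Since signals are bounded, this density grows at most exponentially in the observations. Thus $F$ and all moments and relative entropies below are finite.

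Write $W=(X,V)$ for the signals computed from $A,B$, and $W'=(X',V')$ for those computed from $A',B'$. Define
$$R=E_Q\langle W,W'\rangle,\qquad \Sigma=D(Q_{AA'}\|\pi_A^{\otimes2})+D(Q_{BB'}\|\pi_B^{\otimes2}).$$
We bound each of $R$ and $\Sigma$ in terms of the other.

### 6.5 Covertness bounds $R$

Under $Q$, both $A$ and $A'$ lie in the set $\mathcal A=\{X\in G_A,\ L_A\ge\eta\}$. On this set, $\pi_A$ is at most $1/\eta$ times the true law of $A$. The Donsker–Varadhan inequality gives
$$\begin{aligned}\tfrac14E_Q\langle X,X'\rangle&\le D(Q_{AA'}\|\pi_A^{\otimes2})+\log\int_{\mathcal A\times\mathcal A}e^{\langle X,X'\rangle/4}\,d\pi_A^{\otimes2}\\&\le D(Q_{AA'}\|\pi_A^{\otimes2})+\log\big(\eta^{-2}\Psi_A(K)\big).\end{aligned}$$
Adding the same bound for Bob,
$$R/4\le\Sigma+2\log(2^\kappa\eta^{-5}). \tag{8}$$

### 6.6 Weak channels bound $\Sigma$

Consider an auxiliary experiment with two Alices and two Bobs, all with independent seeds. In Alice's slots, each Bob hears $\sqrt\gamma(X_t+X'_t)$ plus his own independent noise. In Bob's slots, each Alice hears $\sqrt\gamma(V_t+V'_t)$ plus her own independent noise. Let $\Gamma$ be the law of the four views.

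Applying $\Lambda_{w+w'}=e^{-\langle w,w'\rangle}\Lambda_w\Lambda_{w'}$ to each of the four listeners gives
$$\frac{d\Gamma}{d\pi}=e^{-2\gamma\langle W,W'\rangle}\,L(A,B)L(A,B')L(A',B)L(A',B').$$
Therefore
$$0\le D(Q\|\Gamma)=2\gamma R-\log F. \tag{9}$$

Let $u_t\in\mathbb R^2$ be the pair of observations made in slot $t$, and put $m_t=\sqrt\gamma\,(W_t+W_t')(1,1)$. Let $\mathcal F_t$ consist of all four seeds and all observations before slot $t$. Let $\mathcal G_t\subset\mathcal F_t$ consist of the seeds and earlier observations of the two parties who listen in slot $t$.

The vector $m_t$ is determined by $\mathcal F_t$. Under $\Gamma$, the law of $u_t$ given $\mathcal F_t$ is $\mathcal N(m_t,I_2)$.

Let $D_{\rm seed}$ be the relative entropy of the four seeds under $Q$ from their original product law. The chain rule gives
$$D(Q\|\Gamma)=D_{\rm seed}+\sum_tD_t,\qquad D_t=E_Q\,D\big(Q_{u_t|\mathcal F_t}\,\|\,\mathcal N(m_t,I_2)\big).$$
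The chain rule, together with superadditivity of relative entropy from a product law, also gives
$$\Sigma\le D_{\rm seed}+\sum_tE_Q\,D(Q_{u_t|\mathcal G_t}\|P_0).$$

Apply Lemma 9 to $(u_t,m_t)$ conditionally on $\mathcal G_t$, with $\lambda=\sqrt2$. By convexity, conditioning on $\mathcal F_t$ in place of $(\mathcal G_t,m_t)$ can only increase the first term. Thus
$$E_Q\,D(Q_{u_t|\mathcal G_t}\|P_0)\le(1+\sqrt2)D_t+\frac{1+1/\sqrt2}2\,E_Q\big|E_Q[m_t\mid\mathcal G_t,u_t]\big|^2. \tag{10}$$

We now use the four-cycle structure. By the form of the density of $Q$, **the views $B,B'$ are i.i.d. given $(A,A')$, and the views $A,A'$ are i.i.d. given $(B,B')$.**

Suppose slot $t$ belongs to Bob. Then $(\mathcal G_t,u_t)$ is a function of $(A,A')$, so
$$\begin{aligned}E_Q\big|E_Q[m_t\mid\mathcal G_t,u_t]\big|^2&\le E_Q\big|E_Q[m_t\mid A,A']\big|^2\\&=8\gamma\,E_Q\big(E_Q[W_t\mid A,A']\big)^2\\&=8\gamma\,E_Q[W_tW'_t].\end{aligned}$$
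The same bound holds in Alice's slots, by symmetry. Sum (10) over $t$ and use (9):
$$\begin{aligned}\Sigma&\le(1+\sqrt2)\,D(Q\|\Gamma)+(4+2\sqrt2)\gamma R\\&=(6+4\sqrt2)\gamma R-(1+\sqrt2)\log F.\end{aligned} \tag{11}$$

### 6.7 Conclusion

Combining (8) and (11) gives
$$\Big(\frac14-(6+4\sqrt2)\gamma\Big)R+(1+\sqrt2)\log F\le2\log(2^\kappa\eta^{-5}).$$
For $\gamma\le\gamma_0$ the coefficient of $R$ is nonnegative. By (9), $R\ge(\log F)/(2\gamma)$. Hence
$$\Big(\frac1{8\gamma}-2-\sqrt2\Big)\log F\le2\log(2^\kappa\eta^{-5}).$$
The coefficient on the left is positive. Inserting (7) and dividing by $2\log2$ proves Theorem 2. ∎

## 7. Proof of Theorem 1, and consequences

**Proof of Theorem 1.** Let $\gamma_*$ be the infimum of the feasible values. Corollary 4 gives $\gamma_*<0.47$.

If some $\gamma\le\gamma_0$ were feasible, independent repetition would give keyless protocols with arbitrarily large $k$ and with $\varepsilon,\tau\le1/4$. This contradicts Theorem 2. So $\gamma_*\ge\gamma_0$.

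If $\gamma>\gamma_*$, some smaller value is feasible. Lemma 5 and Proposition 6 then give (a).

If $\gamma<\gamma_*$, then $\gamma$ is not feasible, which is (b) for $k=1$. A protocol for more bits yields a one-bit protocol by treating the other bits as private randomness. This gives (b) for all $k$. ∎

**The order $\sqrt{\delta n}$ is optimal.** The usual energy argument [1, 2] survives interaction and any amount of key. Suppose $D(P_Z\|P_0)\le\delta\le n/4$. Apply the Donsker–Varadhan inequality to $\theta|z|^2/2$, with $\theta=\sqrt{\delta/n}$. It gives
$$E|W|^2\le2\delta/\theta+n\theta=3\sqrt{\delta n}.$$
The chain rule over Bob's observations gives $I(M;\hat M)\le\gamma E|X|^2/2$. By Fano's inequality,
$$\big((1-\varepsilon)k-1\big)\log2\le\tfrac32\gamma\sqrt{\delta n}.$$

**Unequal channels.** Suppose the Bob-to-Alice gain is $\gamma_1>1/2$, and the Alice-to-Bob gain is *any* $\gamma_2>0$. Then the conclusion of Theorem 1(a) still holds. Willie may thus hear Alice arbitrarily better than Bob does.

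To see this, choose $a,b>0$ with $a^2+b^2<1$ and $\gamma_1a^2>\frac12+b^2$. Run the protocol of Lemma 3 with $t=\sqrt{\gamma_1}\,a$, $u=\sqrt{\gamma_2}\,b$, and $\beta'=\beta<1$ close to $1$. Condition (1) becomes $\beta<1<\beta+\gamma_2b^2$, which holds. Condition (2) holds with $\sigma=1$ for the second pair, and with small $\sigma$ for the other two. Section 5 applies with each pilot threshold set by the corresponding gain, and with the smaller gain in $c_0$.

**Networks.** Suppose many nodes transmit in separate public slots, Willie hears each at unit gain, and all receivers have independent noise. Split the nodes into two groups. Assume that the power gains from any node to the opposite group sum to at most $\gamma\le\gamma_0$.

Each group can be merged into one party, who simulates its members' observations from a single observation of gain $\gamma$. Theorem 2 then bounds the covert message length from one group to the other in terms of the key shared across the split. In this model, a shadow network cannot grow across such a split without secrets distributed in advance.

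**What remains open.** We have not determined $\gamma_*$ or the best constant $c(\gamma)$. Our constructions are asymptotic and are not claimed to be practical. The sharp threshold is proved for relative entropy. For total variation, our results give the square root law for $\gamma>\gamma_*$ and a bounded number of keyless bits for $\gamma\le\gamma_0$. Active wardens are not treated.

## References

1. B. A. Bash, D. Goeckel, D. Towsley, Limits of reliable communication with low probability of detection on AWGN channels, *IEEE J. Sel. Areas Commun.* 31 (2013).
2. L. Wang, G. W. Wornell, L. Zheng, Fundamental limits of communication with low probability of detection, *IEEE Trans. Inf. Theory* 62 (2016).
3. P. H. Che, M. Bakshi, S. Jaggi, Reliable deniable communication: hiding messages in noise, *Proc. ISIT* (2013).
4. M. R. Bloch, Covert communication over noisy channels: a resolvability perspective, *IEEE Trans. Inf. Theory* 62 (2016); arXiv:1503.08778.
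5. V. Y. F. Tan, S.-H. Lee, Time-division is optimal for covert communication over some broadcast channels, arXiv:1710.09754.
6. T. Erdoğan, T. Kann, A. Nosratinia, M. Bloch, Covert communication over physically-degraded alarm two-way channels, arXiv:2506.16581.
7. U. M. Maurer, Secret key agreement by public discussion from common information, *IEEE Trans. Inf. Theory* 39 (1993).
8. M. Tahmasbi, M. R. Bloch, A framework for covert and secret key expansion over quantum channels, arXiv:1811.05626.
9. H. ZivariFard, M. R. Bloch, A. Nosratinia, Keyless covert communication via channel state information, arXiv:2003.03308.
10. Yu. I. Ingster, Some problems of hypothesis testing leading to infinitely divisible distributions, *Math. Methods Statist.* 6 (1997).
11. D. Donoho, J. Jin, Higher criticism for detecting sparse heterogeneous mixtures, *Ann. Statist.* 32 (2004).
12. M. Hayashi, General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel, *IEEE Trans. Inf. Theory* 52 (2006).
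13. M. R. Bloch, S. Guha, Optimal covert communications using pulse-position modulation, *Proc. ISIT* (2017).
14. J. M. Arrazola, R. Amiri, Secret key expansion from covert communication, arXiv:1708.09103.
15. F. R. K. Chung, R. L. Graham, R. M. Wilson, Quasi-random graphs, *Combinatorica* 9 (1989).
16. H. Tyagi, S. Watanabe, Strong converse using change of measure arguments, arXiv:1805.04625.
17. A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34 (1973).
18. A. R. Barron, Entropy and the central limit theorem, *Ann. Probab.* 14 (1986).
19. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer (2014), Chapter 5.
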